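\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Solitary Waves for Perturbed Energy Critical NLS by Shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Coles and Gustafson constructed solitary waves near the Aubin--Talenti function for small perturbations of the focusing quintic Schr\"odinger equation in three dimensions. We give a short elementary proof of their theorem, with the same hypotheses and the same estimates. Gronwall's inequality, one Wronskian identity and the connectedness of an interval replace the singular resolvent expansion and two contraction arguments. The profiles obtained are positive. For pure powers, the same identity shows that they are the only positive radial solutions, and hence the ground states. Finally, we derive the scattering/blow-up dichotomy below the ground state from the unperturbed theory without a profile decomposition.
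\let\thefootnote\relax\footnote{\emph{2020 Mathematics Subject Classification}: 35Q55, 35J61.}
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
 i\partial_t u=-\Delta u-|u|^4u-\eps g(|u|^2)u,\qquad x\in\R^3,
\end{equation}
with $\eps>0$ small. A \emph{solitary wave} $u=Q(x)e^{i\omega t}$ with real profile solves \eqref{NLS} when
\begin{equation}\label{elliptic}
 -\Delta Q-Q^5-\eps f(Q)+\omega Q=0,\qquad f(Q)=g(Q^2)Q .
\end{equation}
For $\eps=0$ the equation is energy critical. It then has the static Aubin--Talenti solution
\[
 W=\left(1+|x|^2/3\right)^{-1/2},\qquad \Delta W+W^5=0,
\]
which is not in $L^2$. Scale invariance produces the function
\[
 \Lambda W=\left(\tfrac12+x\cdot\nabla\right)W=W^3-\tfrac12W,\qquad(\Delta+5W^4)\Lambda W=0,
\]
a zero resonance of the linearized operator. Coles and Gustafson \cite{CG} proved that solitary waves branch from $W$ under the following condition.

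\begin{assumption}\label{fassump}
The function $f\in C^1(\R)$ satisfies $f(0)=0$ and $|f'(s)|\lesssim|s|^{p_1-1}+|s|^{p_2-1}$ for some $2<p_1\le p_2<\infty$, and
\[
 \kappa:=-\frac1{6\pi}\int_{\R^3}\Lambda W\,f(W)\,dx>0 .
\]
\end{assumption}

Our main purpose is a simpler proof of their theorem, which we state with positivity added to the conclusion.

\begin{theorem}\label{theorem1}
Under Assumption \ref{fassump} there is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, equation \eqref{elliptic} has a positive, radial, classical solution $Q_\eps=W+\eta\in H^1(\R^3)$ with a frequency $\omega=\omega(\eps)>0$ satisfying
\[
 \omega=\kappa^2\eps^2+O(\eps^{2+\delta})\qquad\text{for every }\delta<\min(1,p_1-2).
\]
Moreover $\|\eta\|_{L^q}\lesssim\eps^{1-3/q}$ for $3<q\le\infty$, and $\|\eta\|_{\dot H^1}\lesssim\eps^{1/2}$.
\end{theorem}

\begin{remark}
The profile is called smooth in \cite{CG}, in the sense of elliptic regularity. The same holds here: $Q_\eps\in C^{2,\alpha}$ for all $\alpha<1$, and $Q_\eps\in C^\infty$ if $f$ is $C^\infty$ on $(0,\infty)$, as all powers are. Some such condition is needed for $C^\infty$ regularity, since wherever $Q'\ne0$ the equation expresses $f$ in terms of $Q$.
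\end{remark}

The proof in \cite{CG} transfers the Jensen--Kato resolvent expansion \cite{JK} to $L^q$ spaces and performs a Lyapunov--Schmidt reduction, with one contraction for $\omega$ and another for $\eta$. The proof in Section \ref{construction} inverts no operator. We fix $Q(0)=1$, use $\sqrt\omega$ as a shooting parameter, and follow the radial solution while $0<Q<2W$. In this region Gronwall's inequality bounds $Q-W$. A Wronskian identity shows that the sign of $\sqrt\omega-\kappa\eps$ determines, up to a small error, the side on which the solution can leave. For some intermediate frequency it never leaves, and this solution is $Q_\eps$.

Testing the equation against the resonance is the idea of \cite{CG}, and our identity is an ODE version of their solvability condition. The topological shooting argument is classical \cite{BLP}. ODE methods near the Aubin--Talenti function go back at least to \cite{AP}, and a shooting analysis with a harmonic potential appears in \cite{PS}. For pure powers, related concentrating solutions are obtained by other methods in \cite{DPG,WW}.

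Two further theorems of \cite{CG} concern the case
\begin{equation}\label{pure}
 f(Q)=|Q|^{p-1}Q,\qquad 3<p<5,
\end{equation}
and we give short proofs of these as well. Here Assumption \ref{fassump} holds because $\int\Lambda W\,W^p=(\frac12-\frac3{p+1})\int W^{p+1}<0$. Define
\begin{align*}
 \S(v)&=\tfrac12\|\nabla v\|_2^2-\tfrac16\|v\|_6^6-\tfrac{\eps}{p+1}\|v\|_{p+1}^{p+1}+\tfrac\omega2\|v\|_2^2,\\
 \K(v)&=\|\nabla v\|_2^2-\|v\|_6^6-\tfrac{3(p-1)}{2(p+1)}\eps\|v\|_{p+1}^{p+1}.
\end{align*}
The \emph{ground states} are the minimizers of
\begin{equation}\label{mini}
 m=m_{\eps,\omega}:=\inf\{\S(v)\;|\;v\in H^1\setminus\{0\},\ \K(v)=0\}.
\end{equation}

\begin{theorem}\label{theorem2}
Assume \eqref{pure}. There is $C_p>0$ such that, for $\eps>0$ and $\omega\ge C_p\eps^{4/(5-p)}$, equation \eqref{elliptic} has exactly one positive radial solution in $H^1$. It is a minimizer of \eqref{mini}, and the only positive radial one. For small $\eps$ and $\omega=\omega(\eps)$, this solution is $Q_\eps$.
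\end{theorem}

\begin{remark}
The normalization $Q(0)=1$ differs from that of \cite{CG}, so the two functions $\omega(\eps)$ may differ at higher order. Theorem \ref{theorem2} covers both families. Indeed, let $Q\in H^1$ be any real solution with $\omega\sim\eps^2$ and $\|Q-W\|_\infty\lesssim\eps$. Then $Q^4+\eps|Q|^{p-1}<\omega$ wherever $Q<0$. Testing \eqref{elliptic} with the negative part of $Q$ gives $Q\ge0$, and so $Q>0$ by the strong maximum principle.
\end{remark}

The proof is in Section \ref{variational}. Uniqueness among ground states at high frequency is also proved in \cite{AM}, by the fixed point method of \cite{CG}. For $4<p<5$, uniqueness of positive solutions follows from \cite{PuS}; see the introduction of \cite{WW}. The existence of a minimizer is known \cite{ASM,AIKN}, and we include the argument, due to Brezis and Nirenberg \cite{BN}.

\begin{theorem}\label{dichotomy}
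Let $g(|u|^2)=|u|^{p-1}$ with $3<p<5$, and let $\eps,\omega>0$. Let $u$ solve \eqref{NLS} with radial data $u_0\in H^1$ such that $\S(u_0)<m$.
\begin{enumerate}
\item If $\K(u_0)\ge0$, then $u$ is global and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.
\item If $\K(u_0)<0$, then $u$ blows up in finite time in both directions.
\end{enumerate}
\end{theorem}

For small $\eps$ and $\omega=\omega(\eps)$, the threshold is $m=\S(Q_\eps)$ by Theorem \ref{theorem2}. Like \cite{CG}, the proof in Section \ref{dynamics} relies on the Kenig--Merle theorem \cite{KM} for the unperturbed equation. In place of a second concentration-compactness argument, it uses the local perturbation argument of \cite{Zhang,TVZ} and the method of Dodson and Murphy \cite{DM}, which builds on \cite{Tao}. Xu and Zhao \cite{XZ} applied that method to the quintic equation with a defocusing cubic term. The blow-up argument is a form of the one in \cite{OT}.

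\section{Construction of Solitary Wave Profiles}\label{construction}

This section proves Theorem \ref{theorem1}. It is self-contained.

\subsection{Mathematical Setup}

Fix $0<\delta<\min(1,p_1-2)$, so that
\[
 |f'(s)|\lesssim s^{1+\delta},\qquad|f(s)|\lesssim s^{2+\delta}\qquad(0\le s\le2).
\]
Write $\omega=\la^2$ with $\la>0$, and assume throughout that $\sigma:=\eps+\la$ is sufficiently small. Constants may depend on $f$ and $\delta$. Let $Q(r)$ solve
\begin{equation}\label{IVP}
 Q''+\frac2rQ'=\la^2Q-Q^5-\eps f(Q),\qquad Q(0)=1,\quad Q'(0)=0 .
\end{equation}
This is a Volterra equation with the bounded kernel $s(1-s/r)$. Its solution is therefore unique, depends continuously on $\la$, and exists as long as it stays bounded. Set
\[
 R:=\sup\{\rho\;|\;0<Q<2W\text{ on }[0,\rho]\}.
\]
We call $Q$ \emph{trapped} if $R=\infty$. Otherwise $Q$ \emph{exits downward}, if $Q(R)=0$, or \emph{exits upward}, if $Q(R)=2W(R)$.

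Put $\eta=Q-W$, so that $|\eta|\le W$ for $r\le R$, and introduce
\[
 y=rQ,\qquad w=rW,\qquad z=r\eta=y-w,\qquad\phi=-2r\Lambda W=w(1-2W^2).
\]
Both $w$ and $|\phi|$ are at most $\sqrt3$, both $w$ and $\phi$ tend to $\sqrt3$ at infinity, and
\[
 w'=W^3,\qquad w''=-W^4w,\qquad\phi'=5W^3-6W^5,\qquad\phi''=-5W^4\phi .
\]
The function $z$ satisfies
\begin{equation}\label{zeq}
 z''=\la^2y-r(Q^5-W^5)-\eps rf(Q),\qquad z(0)=z'(0)=0 .
\end{equation}
Also $y''=(\la^2-Q^4-\eps f(Q)/Q)\,y$, where the last two terms in the bracket are $O(\sigma^{2+\delta})$ if $0<Q\lesssim\sigma$. Hence
\begin{equation}\label{convex}
 \text{if }\la\ge\kappa\eps/2,\text{ then }\ y''\ge\tfrac14\la^2y\ \text{ wherever }0<Q\lesssim\sigma .
\end{equation}

\subsection{Estimates Before Exit}

\begin{lemma}\label{close}
For $r\le R$ we have $|\eta|\lesssim\min(\sigma,W)$. In particular, $W(R)=|\eta(R)|\lesssim\sigma$ if $R<\infty$.
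\end{lemma}

\begin{proof}
Since $\eta(r)=\int_0^r(1-s/r)z''(s)\,ds$, equation \eqref{zeq} gives
\[
 |\eta(r)|\lesssim\la^2r+\eps\int_0^\infty sW^{2+\delta}\,ds+\int_0^rsW^4|\eta|\,ds .
\]
The functions $sW^{2+\delta}$ and $sW^4$ are integrable, so $|\eta|\lesssim\eps+\la^2r$ by Gronwall's inequality. This suffices for $r\le1/\la$. For $r\ge1/\la$, use $|\eta|\le W\le\sqrt3\la$.
\end{proof}

\begin{lemma}\label{sign}
There is a constant $C$ such that:
\begin{enumerate}
\item if $Q$ exits downward, then $\la-\kappa\eps\le C\sigma^{1+\delta}$;
\item if $Q$ exits upward, then $\la-\kappa\eps\ge-C\sigma^{1+\delta}$;
\item if $Q$ is trapped, then $|\la-\kappa\eps|\le C\sigma^{1+\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=Q^5-W^5-5W^4\eta$ and
\[
 D:=z'\phi-z\phi'+\la y\phi .
\]
By \eqref{zeq}, $(z'\phi-z\phi')'=\la^2y\phi-r\phi\,(N+\eps f(Q))$. Therefore
\begin{equation}\label{wronskian}
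 (e^{-\la r}D)'=e^{-\la r}G,\qquad G:=\la(w\phi)'+2\la z\phi'-r\phi\,\big(N+\eps f(Q)\big),
\end{equation}
and $D(0)=0$. The main part of $G$ is $G_0:=\la(w\phi)'-\eps r\phi f(W)$. By the definition of $\kappa$,
\[
 \int_0^\infty G_0\,dr=3(\la-\kappa\eps).
\]
For $r\le R$ we have $|N|\lesssim W^3\eta^2$ and $|f(Q)-f(W)|\lesssim W^{1+\delta}|\eta|$. Together with $rW\lesssim1$ and $|\eta|\lesssim\sigma$, this gives
\begin{equation}\label{Gbounds}
 |G_0|\lesssim\sigma W^{1+\delta}\quad(r\ge0),\qquad|G-G_0|\lesssim\sigma W^\delta|\eta|\quad(r\le R).
\end{equation}
Take a finite $\rho\le R$ with $W(\rho)\lesssim\sigma$. Lemma \ref{close}, the bounds \eqref{Gbounds} and $(1-e^{-\la r})W\lesssim\min(\sigma,W)$ show that
\[
 \big|\mathbf 1_{[0,\rho]}e^{-\la r}G-G_0\big|\lesssim\sigma W^\delta\min(\sigma,W)\lesssim\sigma r^{-\delta}\min(\sigma,1/r)\qquad(r>0).
\]
Integrating over $(0,\infty)$, we obtain
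\begin{equation}\label{key}
 e^{-\la\rho}D(\rho)=3(\la-\kappa\eps)+O(\sigma^{1+\delta}).
\end{equation}

Suppose $R<\infty$ and take $\rho=R$. There $\phi>0$ and $|z\phi'|\lesssim W(R)^3\lesssim\sigma^3$. At a downward exit, $y=0$ and $z'\le-w'<0$, so $D(R)\le C\sigma^3$. At an upward exit, $y>0$ and $z'\ge w'>0$, so $D(R)\ge-C\sigma^3$. This proves the first two statements.

If $Q$ is trapped, then $y$ and $y''$ are bounded, so $D$ grows at most linearly. Letting $\rho\to\infty$ in \eqref{key} proves the third statement. For later use, note that in this case
\begin{equation}\label{orth}
 \int_0^\infty e^{-\la r}G\,dr=0 .\qedhere
\end{equation}
\end{proof}

\subsection{Solving for the Frequency}

\begin{lemma}\label{shoot}
For each small $\eps>0$, the solution is trapped for some $\la\in[\kappa\eps/2,\,2\kappa\eps]$.
\end{lemma}

\begin{proof}
Exits are transversal for $\la$ in this interval. At a downward exit, $Q'(R)\neq0$, since otherwise $Q\equiv0$ by uniqueness. At an upward exit, $Q(R)\lesssim\sigma$, so $(y-2w)''(R)>0$ by \eqref{convex} and $w''<0$. Since $y-2w$ is negative to the left of $R$ and vanishes at $R$, this forces $(y-2w)'(R)>0$.

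By continuous dependence, the values of $\la$ giving a downward exit and those giving an upward exit form two disjoint, relatively open sets. By Lemma \ref{sign}, the first set omits $2\kappa\eps$ and the second omits $\kappa\eps/2$. As the interval is connected, they cannot cover it.
\end{proof}

\subsection{Estimating the Correction}

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $Q_\eps=Q$ be a trapped solution from Lemma \ref{shoot}. It is positive, and $\sigma\sim\la\sim\eps$. Being trapped does not depend on $\delta$, so Lemma \ref{sign} gives $\omega=\la^2=\kappa^2\eps^2+O(\eps^{2+\delta})$ for every admissible $\delta$. Lemma \ref{close} gives $|\eta|\lesssim\min(\eps,1/r)$, and hence $\|\eta\|_{L^q}\lesssim\eps^{1-3/q}$ for $3<q\le\infty$.

For $r\ge1/\la$ we have $Q\lesssim\sigma$, so $y''\ge\frac14\la^2y$ by \eqref{convex}. Since $0\le y\le2\sqrt3$, the maximum principle yields $y\lesssim e^{-\la r/2}$. Thus $Q\in L^2(\R^3)$, and \eqref{zeq} gives
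\[
 \int_0^\infty|z''|\,dr\lesssim\la^2\int_0^\infty e^{-\la r/2}\,dr+\eps\int_0^\infty r(W^4+W^{2+\delta})\,dr\lesssim\eps .
\]
In particular $|z'|\lesssim\eps$. As $|z|\le\sqrt3$, for every $\rho$ we get
\[
 \int_0^\rho r^2(\eta')^2\,dr=\int_0^\rho(z')^2\,dr-\rho\,\eta(\rho)^2\le z(\rho)z'(\rho)-\int_0^\rho zz''\,dr\lesssim\eps .
\]
So $\|\eta\|_{\dot H^1}\lesssim\eps^{1/2}$ and $Q\in H^1(\R^3)$.
\end{proof}

\section{Variational Characterization}\label{variational}

We now assume \eqref{pure}, take $\delta=1/2$, and prove Theorem \ref{theorem2}. The first step is to compare the identity \eqref{orth} for two solutions.

\begin{lemma}\label{lip}
Let $Q_1,Q_2$ be trapped solutions with small parameters $(\eps_j,\la_j)$, where $\eps_1\sim\eps_2\sim\eps$. Put $d=|\eps_1-\eps_2|+|\la_1-\la_2|$. Then
\[
 \la_1-\la_2=\kappa(\eps_1-\eps_2)+O(\eps^{1/2}d).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sign}, $\la_j\sim\eps$. The difference $y_1-y_2$ has zero initial data and
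\[
 \big|(\partial_r^2-\la_1^2)(y_1-y_2)\big|\lesssim\eps d+d\,rW^p+rW^{p-1}|Q_1-Q_2| .
\]
The kernel $\la_1^{-1}\sinh\la_1(r-s)$ is at most $re^{\la_1(r-s)}$. So $h:=e^{-\la_1r}|Q_1-Q_2|$ satisfies $h(r)\lesssim d+\int_0^rsW^{p-1}h\,ds$. Since $p>3$, Gronwall's inequality gives $h\lesssim d$.

Let $G_1,G_2$ be the functions \eqref{wronskian} of the two solutions. Using $|\eta_j|\lesssim\eps$ and $|N_1-N_2|\lesssim\eps W^3|Q_1-Q_2|$, we find
\[
 G_1-G_2=(\la_1-\la_2)(w\phi)'-(\eps_1-\eps_2)r\phi W^p+O\big(\eps d\,e^{\la_1r}(W^2+W^{p-2})\big).
\]
The first two terms are $O(dW^2)$, and $W^2+W^{p-2}$ is integrable. Hence
\[
 \int_0^\infty e^{-\la_1r}(G_1-G_2)\,dr=3(\la_1-\la_2)-3\kappa(\eps_1-\eps_2)+O(\eps^{1/2}d).
\]
By \eqref{orth}, the left side equals $\int_0^\infty(e^{-\la_2r}-e^{-\la_1r})G_2\,dr$. Since $|G_2|\lesssim\eps W^{3/2}$ by \eqref{Gbounds}, this is at most a multiple of $\eps d\int_0^\infty r^{-1/2}e^{-c\eps r}dr\lesssim\eps^{1/2}d$ in absolute value.
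\end{proof}

\begin{lemma}\label{unique}
If $C_p$ is large and $\omega\ge C_p\eps^{4/(5-p)}$, then \eqref{elliptic} has at most one positive radial solution in $H^1$.
\end{lemma}

\begin{proof}
Such a solution $V$ is smooth by elliptic regularity and decreasing in $r$ by \cite{GNN}. Let $a=V(0)$. The Pohozaev identity $\omega\int V^2=\frac{5-p}{2(p+1)}\eps\int V^{p+1}$ gives $\omega\le\eps a^{p-1}$. The function $Q(r)=a^{-1}V(a^{-2}r)$ solves \eqref{IVP} with parameters
\[
 \hat\eps=a^{p-5}\eps,\qquad\hat\la=a^{-2}\sqrt\omega,\qquad\text{where}\quad\hat\la^2\le\hat\eps\le(\eps^4\omega^{p-5})^{1/(p-1)} .
\]
These are small when $C_p$ is large.

We claim that $Q$ is trapped. Being positive, it cannot exit downward. If it exits upward, then $\hat\la\ge\kappa\hat\eps/2$ by Lemma \ref{sign}, and $Q\le Q(R)\lesssim\hat\eps+\hat\la$ on $[R,\infty)$. By \eqref{convex}, $y$ is convex there. Since $y'(R)>0$, this contradicts $Q\in L^2(\R^3)$.

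Now let $V_1,V_2$ be two solutions and $b=V_2(0)/V_1(0)$. Their rescaled parameters satisfy $\eps_2=b^{p-5}\eps_1$ and $\la_2=b^{-2}\la_1$. Write $o(1)$ for quantities tending to zero as $C_p\to\infty$. Lemma \ref{sign} gives $\la_j=(\kappa+o(1))\eps_j$, so $b^{3-p}=1+o(1)$ and $b=1+o(1)$. Therefore
\[
 \la_1-\la_2=(2+o(1))\kappa\eps_1(b-1),\qquad\eps_1-\eps_2=(5-p+o(1))\eps_1(b-1).
\]
Lemma \ref{lip} now reads $(p-3+o(1))(b-1)=0$. So $b=1$, and $V_1=V_2$ by uniqueness for the initial value problem.
\end{proof}

Let $A_0=\|\nabla W\|_2^2=\|W\|_6^6$. The sharp Sobolev inequality \cite{Tal} states that $\|v\|_6^6\le A_0^{-2}\|\nabla v\|_2^6$.

\begin{lemma}\label{exist}
For all $\eps,\omega>0$ we have $0<m<A_0/3$. Problem \eqref{mini} has a positive radial minimizer, and every real minimizer solves \eqref{elliptic}.
\end{lemma}

\begin{proof}
Put $\|v\|_*^2=\|\nabla v\|_2^2+\omega\|v\|_2^2$ and
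\begin{align*}
 \N(v)&=\|v\|_*^2-\|v\|_6^6-\eps\|v\|_{p+1}^{p+1},\\
 \I(v)&=\S(v)-\tfrac1{p+1}\N(v)=\tfrac{p-1}{2(p+1)}\|v\|_*^2+\tfrac{5-p}{6(p+1)}\|v\|_6^6 .
\end{align*}
If $\N(v)<0$, then $\N(tv)=0$ for some $0<t<1$. So, with $v$ ranging over $H^1\setminus\{0\}$,
\[
 n:=\inf\{\S(v)\;|\;\N(v)=0\}=\inf\{\I(v)\;|\;\N(v)\le0\}.
\]

First we show $n<A_0/3$. The scaling $v\mapsto\mu^{1/2}v(\mu\,\cdot)$ shows that $n$ is unchanged when $(\eps,\la)$ is replaced by $(\mu^{(5-p)/2}\eps,\mu\la)$, where $\la=\sqrt\omega$. Since $p>3$, we may assume $\la\ll\eps\ll1$. For $v=e^{-\la r}W$,
\[
 \|v\|_*^2=4\pi\int_0^\infty e^{-2\la r}\big((w'-\la w)^2+\la^2w^2\big)dr\le A_0+12\pi\la,\qquad\|v\|_6^6=A_0+O(\la).
\]
Also $\|v\|_*^2\ge A_0+O(\la)$ by Sobolev, and $\|v\|_{p+1}\sim1$. Thus $\N(tv)=0$ for some $t$ near $1$, and
\[
 n\le\S(tv)\le A_0\left(\tfrac12t^2-\tfrac16t^6\right)+C\la-c\eps<A_0/3 .
\]

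Next take $v_k\neq0$ with $\N(v_k)\le0$ and $\I(v_k)\to n$. Then $\|v_k\|_*\sim1$, and by rearrangement we may take $v_k$ nonnegative and radial. Along a subsequence, $v_k\to v$ weakly in $H^1$, almost everywhere, and, by radial compactness, strongly in $L^{p+1}$. If $v=0$, then
\[
 \|v_k\|_*^2\le\|v_k\|_6^6+o(1)\le A_0^{-2}\|v_k\|_*^6+o(1).
\]
This makes both $\|v_k\|_*^2$ and $\|v_k\|_6^6$ at least $A_0-o(1)$, contradicting $n<A_0/3$. So $v\ne0$. If $\N(v)>0$, the Brezis--Lieb lemma \cite{BL} gives $\N(v_k-v)<0$ for large $k$, and then $n\le\I(v_k-v)=n-\I(v)+o(1)$, which is false. Hence $\N(v)\le0$ and $\I(v)\le n$. It follows that $\N(v)=0$ and $\S(v)=n>0$. Every minimizer for $n$ solves \eqref{elliptic}, because $\langle\N'(v),v\rangle<0$ forces the Lagrange multiplier to vanish. In particular $v>0$, and $\K(v)=0$ by the Pohozaev identity. So $m\le n$.

Conversely, let $h\ne0$ with $\K(h)=0$, and put $h_\mu=\mu^{3/2}h(\mu\,\cdot)$. Since $\frac32(p-1)>2$, the function $\S(h_\mu)$ has a strict global maximum at $\mu=1$. Since $\N(h_\mu)$ is positive for small $\mu$ and negative for large $\mu$, it vanishes at some $\mu$, and there $\S(h)\ge\S(h_\mu)\ge n$. Thus $m=n$. If $\S(h)=m$, then $\mu=1$, so $h$ is a minimizer for $n$.
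\end{proof}

Lemmas \ref{unique} and \ref{exist} prove Theorem \ref{theorem2}. Its last statement holds because $\omega(\eps)\sim\eps^2\gg\eps^{4/(5-p)}$.

\section{Dynamics Below the Ground States}\label{dynamics}

It remains to prove Theorem \ref{dichotomy}. Write $F(u)=|u|^4u+\eps|u|^{p-1}u$. For a time interval $I$, set
\[
 \|u\|_{X(I)}=\|u\|_{L^{10}_{t,x}}+\|u\|_{L^{q}_{t,x}},\qquad\|u\|_{Y(I)}=\|u\|_{L^\infty_tH^1_x\cap L^2_tW^{1,6}_x},
\]
where $q=\frac52(p-1)\in(5,10)$. The $Y$ norm controls the $X$ norm and the $L^{10/3}_{t,x}$ norms of $u$ and $\nabla u$. Besides the Strichartz and dispersive estimates, we use three known results. The last two concern the unperturbed equation $i\partial_tv+\Delta v+|v|^4v=0$.

\begin{itemize}
\item \emph{Local theory} \cite{Caz,TVZ}. Equation \eqref{NLS} has a unique maximal $H^1$ solution. It conserves $\|u\|_2$ and $\S(u)$, lies in $Y(I)$ for compact $I$, and has infinite $L^{10}_{t,x}$ norm near any finite endpoint of its lifespan.
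\item \emph{Stability} (\cite{TV}; see \cite[Lemma 1.4]{KV}). Given $E,\theta>0$, there is $\theta'>0$ with the following property. Suppose $u$ has norm at most $E$ in $L^\infty_t\dot H^1_x\cap L^{10}_{t,x}$ on $I$, and $\|\nabla(i\partial_tu+\Delta u+|u|^4u)\|_{L^{10/7}_{t,x}}\le\theta'$. Then for $t_0\in I$, the unperturbed solution $v$ with $v(t_0)=u(t_0)$ exists on $I$, and $\|u-v\|_{L^\infty_t\dot H^1_x\cap L^{10}_{t,x}}\le\theta$.
\item \emph{Kenig--Merle theorem}, in kinetic energy form (\cite[Corollary 5.16]{KM}; see \cite[Section 1]{KV} for this formulation). If $v$ is a radial unperturbed solution on $I$ and $\sup_I\|\nabla v\|_2\le E_*<\|\nabla W\|_2$, then $\|v\|_{L^{10}_{t,x}(I)}\le L(E_*)<\infty$.
\end{itemize}

We may assume $u_0\ne0$. Fix $m_*\in(0,m)$ with $\S(u_0)\le m_*$. Constants may now depend on $u_0,m_*,\eps,\omega$ and $p$. By \eqref{mini}, $\K(u(t))$ never vanishes, so its sign is constant. The next lemma collects variational estimates of a standard type; compare \cite{AIKN}.

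\begin{lemma}\label{coercive}
If $\K(u_0)<0$, then $\K(u)\le-c(1+\|\nabla u\|_2^2)$ at all times. If $\K(u_0)>0$, then at all times
\[
 \|u\|_{H^1}\lesssim1,\qquad\|\nabla u\|_2^2\le3m_*<A_0,\qquad\K(\chi u)\gtrsim\|\chi u\|_6^6,
\]
uniformly in smooth cutoffs $0\le\chi\le1$.
\end{lemma}

\begin{proof}
Write $A=\|\nabla v\|_2^2$, $B=\|v\|_6^6$, $P=\frac\eps{p+1}\|v\|_{p+1}^{p+1}$, $\M=\frac12\|v\|_2^2$ and $\gamma=\frac32(p-1)\in(3,6)$. Then $\K=A-B-\gamma P$. The functionals
\begin{align*}
 \J_1&=\S-\tfrac1\gamma\K=\big(\tfrac12-\tfrac1\gamma\big)A+\big(\tfrac1\gamma-\tfrac16\big)B+\omega\M,\\
 \J_2&=\S-\tfrac12\K=\tfrac13B+\big(\tfrac\gamma2-1\big)P+\omega\M
\end{align*}
have positive coefficients. If $v\ne0$ and $\K(v)\le0$, then $\K(sv)=0$ for some $0<s\le1$, so $\J_1(v)\ge m$ and $\J_2(v)\ge m$.

If $\K(u)<0$, this gives $\K(u)/\gamma\le m_*-\J_1(u)\le-(1-m_*/m)\J_1(u)$, which proves the first claim.

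If $\K(u)>0$, then $\J_1(u),\J_2(u)\le m_*$, and so $\|u\|_{H^1}\lesssim1$. Choose $s>1$ with $s^6m_*<m$. Then $\J_2(s\chi u)<m$, so $\K(s\chi u)\ge0$, which implies $\K(\chi u)\ge(s^4-1)\|\chi u\|_6^6$. Finally, let $v=u(t)$ and $v_\mu=v(\cdot/\mu)$. The function $\K(v_\mu)=\mu A-\mu^3(B+\gamma P)$ vanishes at some $\mu>1$, and there $\S(v_\mu)\ge m>\S(v)$. If $A\ge3\S(v)$, then $\S(v_\mu)=\frac12\mu A-\mu^3(\frac12A-\S(v))$ is nonincreasing for $\mu\ge1$, a contradiction. So $A\le3m_*$, and $3m_*<A_0$ by Lemma \ref{exist}.
\end{proof}

A single virial identity serves for both parts of the theorem. Fix a smooth $0\le\chi\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\ell\ge1$, let $\chi_\ell=\chi(r/\ell)$, and let $a$ be radial with $a'(r)=\int_0^r\chi_\ell^2$. Set
\[
 \Phi(t)=\operatorname{Im}\int a'\,\bar u\,\partial_ru\,dx,\qquad\text{so that}\quad|\Phi|\lesssim\ell\,\|\nabla u\|_2 .
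\]
For radial solutions, the standard virial computation gives
\[
 \Phi'=2\int\chi_\ell^2|\nabla u|^2-\frac12\int(\Delta^2a)|u|^2-\int\Delta a\Big(\tfrac23|u|^6+\tfrac{p-1}{p+1}\eps|u|^{p+1}\Big).
\]
Here $0\le\Delta a\le3$, $\Delta a=3$ for $r\le\ell$, and $|\Delta^2a|\lesssim\ell^{-2}$. The radial Sobolev inequality $|u|^2\lesssim r^{-2}\|u\|_2\|\nabla u\|_2$ gives
\[
 \int_{r>\ell}\big(|u|^6+|u|^{p+1}\big)\lesssim e_\ell:=\ell^{-2}\big(1+\|\nabla u\|_2^2\big).
\]
Since $\int\chi_\ell^2|\nabla u|^2=\|\nabla(\chi_\ell u)\|_2^2+O(\ell^{-2})$, we obtain
\begin{equation}\label{virial}
 2\K(\chi_\ell u)-Ce_\ell\le\Phi'\le2\K(u)+Ce_\ell .
\end{equation}

Suppose $\K(u_0)<0$ and fix $\ell$ large. Lemma \ref{coercive} and \eqref{virial} give $\Phi'\le-c(1+\Phi^2)$. So $\arctan\Phi$ decreases at a rate bounded below, and the lifespan is bounded. This proves part 2 of Theorem \ref{dichotomy}.

From now on $\K(u_0)>0$. By H\"older's inequality,
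\begin{equation}\label{holder}
 \|F(u)\|_{L^{10/7}_tW^{1,10/7}_x}\lesssim\big(\|u\|_{L^{10}_{t,x}}^4+\|u\|_{L^q_{t,x}}^{p-1}\big)\|u\|_{Y}.
\end{equation}
As $u$ is bounded in $H^1$ and $p>3$, the Strichartz estimates show that if $\|u\|_{X(I)}$ is small and $t_0\in I$, then
\begin{equation}\label{small}
 \|u\|_{Y(I)}\lesssim1,\qquad\|u-e^{i(t-t_0)\Delta}u(t_0)\|_{X(I)}\lesssim\|u\|_{X(I)}^2 .
\end{equation}
By subdivision, any bound on $\|u\|_{X(I)}$ gives a bound on $\|u\|_{Y(I)}$.

\begin{lemma}\label{local}
The solution is global, and $\sup_t\|u\|_{X([t,t+1])}<\infty$.
\end{lemma}

\begin{proof}
Fix $E_*$ with $3m_*<E_*^2<A_0$, and let $L=L(E_*)$. Suppose $I$ is a compact interval in the lifespan with $\|u\|_{L^{10}_{t,x}(I)}\le L+2$. Since $\|u\|_{L^{10/3}_{t,x}(I)}\lesssim|I|^{3/10}$, interpolation shows that $\|u\|_{L^q_{t,x}(I)}\to0$ as $|I|\to0$, uniformly in the position of $I$. Hence $\|u\|_{Y(I)}\lesssim1$, and $\nabla(|u|^{p-1}u)$ is small in $L^{10/7}_{t,x}(I)$.

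By stability, if $|I|\le\tau$ for a fixed small $\tau$, there is a radial unperturbed solution $v$ on $I$ with $\sup_I\|\nabla v\|_2\le E_*$ and $\|u-v\|_{L^{10}_{t,x}}\le1$. The Kenig--Merle theorem then gives $\|u\|_{L^{10}_{t,x}(I)}\le L+1$. By continuity in the endpoint of $I$, this bound holds whenever $|I|\le\tau$. The lemma follows from the local theory.
\end{proof}

We can now prove scattering. By Lemma \ref{coercive} and \eqref{virial}, $\|u\|_6^6\le C\Phi'+C\ell^{-2}$ for a suitable constant $C$. Integrating over $[0,k]$ with $\ell=k^{1/3}$ gives $\int_0^k\|u\|_6^6\,dt\lesssim k^{1/3}$, and so $\int_0^k\|u\|_6\,dt=o(k)$. The numbers
\[
 \beta_j:=\int_0^{j+1}(1+|j-s|)^{-3/2}\|u(s)\|_6\,ds
\]
therefore satisfy $\sum_{j<k}\beta_j=o(k)$, so $\liminf\beta_j=0$. Interpolation between $L^2$ and $L^6$ also gives $\|F(u(s))\|_1\lesssim\|u(s)\|_6$.

Let $\theta>0$ be small. By Lemma \ref{local} and the pigeonhole principle, there is $h\in(0,1]$, independent of $j$, such that each $[j,j+1]$ contains an interval $[T-h,T]$ on which $\|u\|_X\le\theta$. For $t\ge T$, write
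\[
 e^{i(t-T)\Delta}u(T)=e^{it\Delta}u_0+g_1+g_2,
\]
where $g_1$ and $g_2$ are the integrals of $ie^{i(t-s)\Delta}F(u(s))$ over $[0,T-h]$ and $[T-h,T]$. We estimate the three terms in $X([T,\infty))$.
\begin{itemize}
\item The first has norm at most $\theta$ once $j$ is large.
\item By \eqref{holder}, \eqref{small} and Strichartz, $\|g_2\|_X\lesssim\theta^2$.
\item The function $g_1=e^{i(t-T+h)\Delta}u(T-h)-e^{it\Delta}u_0$ is bounded in $L^{10/3}_{t,x}$, and the dispersive estimate gives
\[
 \|g_1(t)\|_\infty\lesssim\int_0^{T-h}(T-s)^{-3/2}\|u(s)\|_6\,ds\lesssim h^{-3/2}\beta_j .
\]
By interpolation, $\|g_1\|_X\le\theta$ for a suitable large $j$.
\end{itemize}
Thus $\|e^{i(t-T)\Delta}u(T)\|_{X([T,\infty))}\le3\theta$ for some $T$. By \eqref{small} and continuity, $\|u\|_{X([T,\infty))}\le4\theta$ and $u\in Y([T,\infty))$. Then \eqref{holder} and Strichartz show that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$. Time reversal handles $t\to-\infty$, which completes the proof of Theorem \ref{dichotomy}.\qed

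\end{document}
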